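\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cact}{\mathcal{C}act}
\newcommand{\Cacti}{\mathcal{C}acti}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On cacti and little squares: a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kaufmann's theorem that spineless cacti form an
$E_2$ operad. A condition on pairs of labels singles out a suboperad of
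the product of spineless cacti and little squares. Both of its projections
have fibers which contract along straight lines, and it follows that both
are equivalences. No recognition principle, braid group or homotopy
colimit is needed. We also deduce, again without a recognition principle,
that cacti with spines are equivalent to the framed little discs.
\end{abstract}

\section*{Introduction}

Cacti are treelike configurations of circles, which Voronov \cite{V}
assembled into an operad in order to describe the operations of string
topology. Kaufmann \cite{K} isolated the suboperad $\Cact$ of spineless
cacti and proved that it is an $E_2$ operad, that is, equivalent to the
operad $C_2$ of little squares. He shows by the Dold--Thom criterion that
contracting a lobe is a quasi-fibration, identifies the spaces of cacti as
Eilenberg--MacLane spaces of the pure braid groups, lifts the compositions
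to the universal covers, and applies the recognition principle of
Fiedorowicz \cite{F}.

There is a second route through the work of McClure and Smith, whose
operads were related to cacti by Salvatore \cite{S}. Their first comparison
with $C_2$ \cite{MS1} also uses braided operads. Their second \cite{MS2}
uses the method of Berger \cite{B}, see also \cite{BM}. There one covers
both operads by contractible pieces indexed by the complete graph posets,
compares the colimits of these covers with the homotopy colimits, and makes
the homotopy colimits into operads.

The purpose of this paper is to show that the two operads can be compared
directly. Call a cactus and a configuration of little squares
\emph{compatible} if any two labels can be named $i$ and $j$ in such a way
that one of the following holds: square $i$ is to the left of square $j$
and the outside circle of the cactus never visits the lobes in the order
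$j,i$; or square $i$ is below square $j$ and the outside circle never
visits them in the order $i,j,i$. The compatible pairs form a suboperad
$\E$ of the product, and we prove that the projections
\[
\Cact\longleftarrow\E\longrightarrow C_2
\]
are equivalences. With the cactus fixed, one slides the squares first
horizontally and then vertically into a staircase. With the squares fixed,
one slides the lobes into place one at a time. The only results quoted in
the proof are the gluing theorem for homotopy equivalences and Whitehead's
theorem for free actions of a finite group.

The closest earlier argument is that of \cite{B,MS2}. From it we take the
idea of recording how each pair of squares is separated and how each pair
of letters alternates, and also that of moving squares one coordinate at a
time. The difference is that we never choose one of the alternatives for a
pair. Their union is already an operad and still has contractible fibers.
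This observation, which appears to be new, removes the indexing posets, the
homotopy colimits and the accompanying cofibrancy conditions. Comparing two
spaces through a relation between them goes back to Dowker \cite{D}.
Hepworth \cite{H} connects cacti and framed discs by an intermediate operad
of a different kind, built from mapping spaces. Direct comparisons of the
individual spaces $\Cact(n)$ and $C_2(n)$, which are not maps of operads,
can be found in \cite{KZ,KoZ}.

The paper has three sections. Section 1 fixes the definitions. Section 2
contains the whole proof of the main theorem. Section 3 is an application
to cacti with spines.

\section{Spineless cacti and little squares}

\subsection{Operads and equivalences}

We follow the conventions of \cite{K}. An operad consists of $\Sn$-spaces
$P(n)$, $n\geq1$, with compositions $\circ_k$, and it need not have a unit.
Spaces are compactly generated.

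\begin{definition}
A morphism of operads is an \emph{equivalence} if it is an
$\Sn$-equivariant homotopy equivalence in each arity $n$. Two operads are
\emph{equivalent} if a chain of equivalences connects them. An
\emph{$E_2$ operad} is one which is equivalent to $C_2$.
\end{definition}

The two textbook results mentioned above are the following.
\begin{itemize}
\item[(G)] Let $(B,A)$ and $(B',A')$ be CW pairs. If a map of diagrams from
$Z\leftarrow A\subset B$ to $Z'\leftarrow A'\subset B'$ consists of three
homotopy equivalences, then $Z\cup_AB\to Z'\cup_{A'}B'$ is a homotopy
equivalence \cite[7.5.7]{Br}.
\item[(W)] An equivariant weak homotopy equivalence between free $\Sn$-CW
complexes is an equivariant homotopy equivalence \cite[II.2.7]{tD}.
\end{itemize}

\subsection{Cacti as words}\label{words}

We recall the operad $\Cact$ in the form in which it is read off from the
outside circle, cf.\ \cite[Section 2]{K} and \cite[Section 4]{S}.

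\begin{notation}
A word \emph{contains} a word $u$ if $u$ is a subsequence of it, not
necessarily a consecutive one. Otherwise it \emph{avoids} $u$.
\end{notation}

Start at the global zero of a spineless cactus with $n$ lobes and go once
around the outside circle. This divides an interval into arcs of positive
length, each labelled by the lobe it lies on. The labels form a word in
$1,\dots,n$ such that
\begin{center}
every letter occurs, adjacent letters differ, and $ijij$ is avoided for all
$i\neq j$.
\end{center}
Conversely, such a word together with the lengths of the arcs determines a
unique spineless cactus. Indeed, the letter whose first occurrence comes
last occurs only once. One removes its arc, builds the smaller cactus by
induction, and attaches the missing lobe where the arc was removed. We say
that a cactus contains or avoids $u$ if its word does.

The cacti all of whose lobes have length one form a finite regular CW
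complex $K(n)$ with one cell for each word. This cell is a product of $n$
simplices, whose coordinates are the lengths of the arcs on the $n$ lobes.
When an arc shrinks to a point, its letter is deleted from the word. The
group $\Sn$ acts by relabelling and permutes the cells freely. The topology
of $K(n)$ is also given by a metric, namely the measure of the subset of
$[0,n]$ on which the labels of two cacti differ. This holds because the
metric is continuous on closed cells and $K(n)$ is compact. By definition
\[
\Cact(n)=K(n)\times\R_{>0}^n,
\]
where the second factor gives the lengths of the lobes.

To form $c\circ_kc'$, one rescales the interval of $c'$ to the length of
the $k$-th lobe of $c$ and lays it, in order, along the arcs of $c$
labelled $k$. These arcs are thereby subdivided and labelled by the lobes
of $c'$. The labels are then renumbered in the usual way.

\subsection{Little squares}\label{squares}

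A point $d\in C_2(n)$ is a list of $n$ rectangles
$I_i\times J_i\subset[0,1]^2$ with nonempty, pairwise disjoint interiors.
The composite $d\circ_kd'$ is obtained by rescaling $d'$ into the $k$-th
rectangle of $d$ \cite{BV,M}.

\begin{notation}
We say that $i$ is \emph{left of} $j$ if $\max I_i\leq\min I_j$, and that
$i$ is \emph{below} $j$ if $\max J_i\leq\min J_j$. Two rectangles have
disjoint interiors exactly if one is left of or below the other.
\end{notation}

\begin{lemma}\label{cells}
The space $C_2(n)$ is a locally finite, finite dimensional regular CW
complex whose cells are permuted freely by $\Sn$, and in which the
conditions ``$i$ is left of $j$'' and ``$i$ is below $j$'' define
subcomplexes.
\end{lemma}

\begin{proof}
Embed $C_2(n)$ in $\R^{4n}$ by the endpoints of the intervals. Cut it along
the hyperplanes on which two endpoints agree, an endpoint is $0$ or $1$, or
an interval has length $1/m$ for an integer $m\geq1$. This family is
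$\Sn$-invariant and locally finite on $C_2(n)$. On each of the resulting
pieces the lengths are bounded away from zero, so its closure is a compact
convex polytope in $C_2(n)$. These polytopes are the closed cells, and the
two conditions define closed unions of them. A permutation preserving a
cell fixes its barycenter, and hence is the identity.
\end{proof}

\section{The comparison of the two operads}

\subsection{The operad of compatible pairs}

\begin{definition}
A cactus $c\in\Cact(n)$ and a configuration $d\in C_2(n)$ are
\emph{compatible} if any two distinct labels can be named $i$ and $j$ so
that at least one of the following holds:
\begin{itemize}
\item[(H)] $i$ is left of $j$ in $d$, and $c$ avoids $ji$;
\item[(V)] $i$ is below $j$ in $d$, and $c$ avoids $iji$.
\end{itemize}
Let $\E(n)\subset\Cact(n)\times C_2(n)$ be the subspace of compatible pairs.
\end{definition}

\begin{example}
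The complex $K(2)$ is a circle with vertices $12$, $21$ and edges $121$,
$212$. If neither rectangle is below the other, the only compatible point
of $K(2)$ is the vertex which lists them from left to right. If $2$ is
below $1$, the compatible points form the closed edge $121$.
\end{example}

\begin{lemma}\label{suboperad}
$\E$ is a suboperad of $\Cact\times C_2$.
\end{lemma}

\begin{proof}
Compatibility is invariant under relabelling. Let $(c,d)$ and $(c',d')$ be
compatible, and consider two labels of $(c\circ_kc',d\circ_kd')$.

Suppose that both come from $(c',d')$. Laying $c'$ along the $k$-th lobe
preserves the order of points, and rescaling $d'$ preserves ``left of'' and
``below''. So the two labels inherit (H) or (V) from $(c',d')$.

Otherwise they determine two distinct labels of $(c,d)$, where a label
coming from $(c',d')$ determines $k$. Their arcs and their rectangles are
subsets of the arcs and rectangles of these two labels of $(c,d)$. Both (H)
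and (V) pass to subsets.
\end{proof}

\subsection{The $E_2$ structure}

\begin{theorem}\label{main}
The projections $\Cact\leftarrow\E\to C_2$ are equivalences of operads. In
particular, $\Cact$ is an $E_2$ operad.
\end{theorem}

The following standard observation reduces the theorem to a statement about
fibers.

\begin{lemma}\label{slices}
Let $X$ and $Y$ be locally finite, finite dimensional regular CW complexes
and let $R\subset X\times Y$ be a subcomplex. If every fiber of the
projection $p:R\to X$ is contractible, then $p$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For an open cell $e$ of $X$ we have $p^{-1}(e)=e\times R_e$, where $R_e$ is
a contractible subcomplex of $Y$. Since $R$ is closed, it contains
$\bar e\times R_e$. The skeleton $X^k$ is obtained from $X^{k-1}$ by
attaching the $k$-cells $\bar e$ along $\partial e$, and $p^{-1}(X^k)$ is
obtained from $p^{-1}(X^{k-1})$ by attaching the complexes
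$\bar e\times R_e$ along $\partial e\times R_e$. The projections
$\bar e\times R_e\to\bar e$ and $\partial e\times R_e\to\partial e$ are
homotopy equivalences. By (G) and induction on $k$, so is
$p^{-1}(X^k)\to X^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The projections are morphisms of operads by Lemma \ref{suboperad}.
Compatibility does not involve the lengths of the lobes, so
\[
\E(n)=R(n)\times\R^n_{>0}\qquad\text{with}\qquad
R(n)\subset K(n)\times C_2(n).
\]
Since faces in $K(n)$ are obtained by deleting letters, the cacti avoiding
a given word form a subcomplex. Together with Lemma \ref{cells}, this shows
that (H) and (V) define subcomplexes of $K(n)\times C_2(n)$. Hence $R(n)$,
an intersection of unions of these, is a subcomplex too.

By Propositions \ref{overcactus} and \ref{oversquares} below, the
projections $K(n)\leftarrow R(n)\to C_2(n)$ have contractible fibers. They
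are homotopy equivalences by Lemma \ref{slices}, and equivariant homotopy
equivalences by (W). Finally, the factor $\R_{>0}^n$ contracts
equivariantly to $(1,\dots,1)$.
\end{proof}

\subsection{The fibers of the two projections}

\begin{proposition}\label{overcactus}
For $c\in K(n)$, the space of all $d\in C_2(n)$ compatible with $c$ is
contractible.
\end{proposition}

\begin{proof}
Relabel so that the first occurrences of the letters in $c$ come in the
order $1,\dots,n$. Let $i<j$. Then $c$ contains $ij$. It avoids $jij$,
since it avoids $ijij$, and it contains $iji$ if and only if it contains
$ji$. Therefore $d$ is compatible with $c$ exactly if for all $i<j$
\begin{equation}\label{condition}
\begin{cases}
\text{$j$ is below $i$}&\text{if $c$ contains $ji$,}\\
\text{$j$ is below $i$, or $i$ is below $j$, or $i$ is left of $j$}
&\text{if $c$ avoids $ji$.}
\end{cases}
\end{equation}
Consider the descending staircase
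\[
I_i^*=\Bigl[\frac{i-1}{n},\frac in\Bigr],\qquad
J_i^*=\Bigl[\frac{n-i}{n},\frac{n-i+1}{n}\Bigr].
\]
Here $i$ is left of $j$ and $j$ is below $i$ whenever $i<j$, so the
staircase is compatible with $c$.

Given any compatible $d$, first move each $I_i$ linearly to $I_i^*$, keeping
the $J_i$ fixed. This preserves all relations ``below'', and all relations
``$i$ is left of $j$'' with $i<j$. So it preserves \eqref{condition}.
Afterwards $i$ is left of $j$ for all $i<j$. Now move each $J_i$ linearly to
$J_i^*$. This preserves all relations ``left of'', and all relations ``$j$
is below $i$'' with $i<j$. So it preserves \eqref{condition} as well. In
particular the interiors stay disjoint throughout, and we have contracted
the space to the staircase.
\end{proof}

\begin{proposition}\label{oversquares}
For $d\in C_2(n)$, the space $K_d$ of all $c\in K(n)$ compatible with $d$ is
contractible.
\end{proposition}

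\begin{proof}
We use induction on $n$. For $n=1$ the space is a point. For $n>1$, relabel
so that rectangle $n$ has the lowest top edge, and let $d'$ be $d$ without
this rectangle. Draw a horizontal line slightly under that edge, above all
bottom edges which are strictly lower than it. Call the set of rectangles
meeting this line the \emph{row}. Then
\begin{itemize}
\item[i)] the row contains $n$ and is linearly ordered by ``left of'';
\item[ii)] no rectangle is below a member of the row;
\item[iii)] $n$ is below every rectangle outside the row.
\end{itemize}
If a compatible cactus contains $iji$, then it also contains $ij$ and $ji$,
and the only remaining alternative is that $j$ is below $i$. So by ii),
each member of the row has a single arc in any $c\in K_d$. Two members of
the row cannot satisfy (V), so by (H) these arcs appear in the order of the
row. The same holds in any $c'\in K_{d'}$ for the members other than $n$.

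A cactus $c\in K(n)$ in which $n$ has a single arc arises from a unique pair
$(c',s)\in K(n-1)\times[0,n-1]$, by cutting the interval of $c'$ at $s$ and
inserting an arc of length one labelled $n$. The map $(c',s)\mapsto c$ is a
continuous injection of a compact space, hence an embedding.

We determine when such a $c$ is compatible with $d$. The pairs of labels not
involving $n$ require exactly that $c'\in K_{d'}$. A pair $\{n,j\}$ with $j$
outside the row satisfies (V) by iii). The remaining pairs require that the
new arc takes its proper place among the arcs of the row. Thus
\[
K_d\cong\{(c',s)\mid c'\in K_{d'},\ \alpha(c')\leq s\leq\beta(c')\}.
\]
Here $\alpha(c')$ is the end of the arc of the predecessor of $n$ in the
row, or $0$ if there is none, and $\beta(c')$ is the beginning of the arc of
its successor, or $n-1$ if there is none. On all of $K_{d'}$ these lobes are
single arcs of length one which appear in the order of the row. Hence
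$\alpha$ and $\beta$ are continuous and $\alpha\leq\beta$. Moving $s$
linearly to $\alpha(c')$ is a deformation retraction of $K_d$ onto a copy of
$K_{d'}$, which is contractible by induction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{units}
The total length of $c\circ_kc'$ is that of $c$. So the spineless cacti of
total length one form a suboperad, and this suboperad has a unit. Replacing
$\R^n_{>0}$ by the open simplex in the proof above connects it to $C_2$ by
two equivalences which preserve units.
\end{remark}

\section{Cacti with spines and the framed little discs}

Let $D_2$ and $fD_2$ be the operads of little discs and of framed little
discs. In a cactus with spines every lobe carries a local zero, and
$c\circ_kc'$ is formed by laying $c'$ along the $k$-th lobe starting at its
local zero. As a space $\Cacti(n)=\Cact(n)\times(S^1)^n$, where $S^1=\R/\Z$.
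The $k$-th angle is the fraction of the $k$-th lobe which lies between the
point where the outside circle first enters it and its local zero.

The theorem of this section was announced by Voronov \cite{V}. In \cite{K}
it is derived from the spineless case by the equivariant recognition
principle of \cite{SW}. We use instead a short computation with fundamental
groupoids, modelled on the operads of parenthesized braids and ribbon braids
\cite{Fr,BHR}.

\subsection{Fundamental groupoids}

\begin{definition}
Let $\Omega$ be the free unital operad of sets on a binary operation $\mu$
without symmetries. Let $P$ be a unital topological operad with a chosen
point $m\in P(2)$, and map $\Omega$ to $P$ by $\mu\mapsto m$. The groupoid
$\Pi P(n)$ has the objects $\Omega(n)$, and its morphisms are the homotopy
classes of paths between their images in $P(n)$.
\end{definition}

These groupoids form an operad. An equivalence which preserves the units and
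the chosen points induces an isomorphism of such operads.

\begin{lemma}\label{aspherical}
Suppose that each $P(n)$ is connected, aspherical, and equivariantly
homotopy equivalent to a free $\Sn$-CW complex. Then $P$ is equivalent to
the operad of classifying spaces $B\Pi P$.
\end{lemma}

\begin{proof}
Let $\pi P(n)$ be the full fundamental groupoid, and consider the natural
maps
\[
P\longleftarrow|\mathrm{Sing}\,P|\longrightarrow B\pi P\longleftarrow B\Pi P.
\]
They are morphisms of operads, since the functors involved preserve finite
products. They are weak equivalences by the first two hypotheses. The last
three operads consist of free $\Sn$-CW complexes, so (W) applies.
\end{proof}

\subsection{Adding the spines}

\begin{theorem}
The operads $\Cacti$ and $fD_2$ are equivalent.
\end{theorem}

\begin{proof}
Let $P\subset\Cacti$ be the unital suboperad of cacti of total length one.
Rescaling shows that its inclusion is an equivalence. Let $P_0\subset P$
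consist of the spineless cacti, and put $Q=fD_2$ and $Q_0=D_2$.

Identify the unit square with $[-1,1]^2$. Let $C_2\cap D_2$ be the operad of
those tuples of maps $z\mapsto rz+a$, $r>0$, which belong to both $C_2$ and
$D_2$. Its two inclusions are equivalences, because by the usual shrinking
argument \cite[Theorem 4.8]{M} taking centers is an equivariant homotopy
equivalence from each of the three spaces to the configuration space of the
plane. The latter is connected and aspherical \cite{FN}. Choose
$m\in C_2\cap D_2$ to be $(\frac z4-\frac12,\frac z4+\frac12)$, and choose
$m\in P_0(2)$ to be the cactus $12$ with lobes of equal length. These two
points are compatible. Remark \ref{units} therefore gives a chain of
equivalences from $P_0$ to $Q_0$ which preserves units and chosen points,
and hence an isomorphism
\[
\varphi:\Pi P_0\longrightarrow\Pi Q_0
\]
which is the identity on objects. We will extend it to $\Pi P\cong\Pi Q$.

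Let $O$ be either $P$ or $Q$. Let $\rho(\theta)\in O(1)$ be the cactus with
one lobe and angle $\theta$, respectively the rotation by $2\pi\theta$, and
let $\tau$ be the class of the loop $\rho$ in $\Pi O(1)$. Write
$x(y_1,\dots,y_n)$ for simultaneous composition. Both operads have the
following properties.
\begin{itemize}
\item[a)] The map $O_0(n)\times(S^1)^n\to O(n)$,
$(x,\theta)\mapsto x(\rho(\theta_1),\dots,\rho(\theta_n))$, is an
equivariant homeomorphism.
\item[b)] $\tau(\mathrm{id}_\mu)=T(\tau,\tau)$, where $T$ is a generator of
$\pi_1(O_0(2),m)\cong\Z$.
\end{itemize}
Property a) restates the definitions. Property b) describes the loop
$\rho(\theta)\circ_1m$ in the coordinates a). For discs, the two centers turn
once around each other and each frame turns once. For cacti, the global zero
moves once backwards around the outside circle. The underlying spineless
cactus then passes through $12,212,21,121$, so it goes once around $K(2)$.
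Meanwhile the point of first entry goes once backwards around each lobe, so
each angle increases by one turn.

Reversing $\rho$ preserves a) and b), with $\tau$ and $T$ replaced by their
inverses. Doing this in $Q$ if necessary, we may assume that $\varphi$ takes
the element $T$ of $P$ to that of $Q$.

By a) we have $\Pi O(n)=\Pi O_0(n)\times\Z^n$ as groupoids with
$\Sn$-action, where $(\alpha,a)$ corresponds to
$\alpha\langle a\rangle:=\alpha(\tau^{a_1},\dots,\tau^{a_n})$. We claim that
in these coordinates the operad structure is determined by $\Pi O_0$ and
$T$. For an object $y$ put $t_y=\tau(\mathrm{id}_y)$. Let $\alpha$ and the
$\beta_i$ be morphisms of $\Pi O_0$, and let the $\gamma_i$ and
$\gamma:y\to y'$ be morphisms of $\Pi O$. Then
\begin{align}
\alpha(\beta_1\langle b_1\rangle,\dots,\beta_n\langle b_n\rangle)
 &=\alpha(\beta_1,\dots,\beta_n)\langle b_1,\dots,b_n\rangle,\label{e1}\\
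\alpha\langle a\rangle(\gamma_1,\dots,\gamma_n)
 &=\alpha(\tau^{a_1}(\gamma_1),\dots,\tau^{a_n}(\gamma_n)),\label{e2}\\
\tau^k(\gamma)&=\gamma\cdot t_y^{\,k},\label{e3}\\
t_{\mu(y,z)}&=T(t_y,t_z).\label{e4}
\end{align}
The first two equations are associativity. The third holds because operadic
composition is a functor, and the fourth follows from b) and associativity.
For the unit we have $t_1=\tau$, and every other object is a permutation of
some $\mu(y,z)$. So \eqref{e4} and \eqref{e1} determine all $t_y$ by
induction on the arity. Then \eqref{e2}, \eqref{e3} and \eqref{e1} determine
all compositions, which proves the claim.

It follows that $\varphi\times\mathrm{id}:\Pi P\to\Pi Q$ is an isomorphism of
operads. By a), both $P(n)$ and $Q(n)$ are connected, aspherical, and
equivariantly homotopy equivalent to the free $\Sn$-CW complex
$K(n)\times(S^1)^n$. Lemma \ref{aspherical} now connects $P$ to
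$B\Pi P\cong B\Pi Q$ and the latter to $Q$.
\end{proof}

\begin{thebibliography}{BHR}

\bibitem[B]{B} C. Berger, \emph{Combinatorial models for real configuration
spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem[BM]{BM} A. Beuckelmann and I. Moerdijk, \emph{A small catalogue of
$E_n$-operads}, arXiv:2212.03842.

\bibitem[BV]{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant
algebraic structures on topological spaces}, Lecture Notes in Math. 347,
Springer, 1973.

\bibitem[BHR]{BHR} P. Boavida de Brito, G. Horel and M. Robertson,
\emph{Operads of genus zero curves and the Grothendieck--Teichm\"uller
group}, arXiv:1703.05143.

\bibitem[Br]{Br} R. Brown, \emph{Topology and groupoids}, BookSurge, 2006.

\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[D]{D} C. H. Dowker, \emph{Homology groups of relations}, Ann. of
Math. 56 (1952), 84--95.

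\bibitem[FN]{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces},
Math. Scand. 10 (1962), 111--118.

\bibitem[F]{F} Z. Fiedorowicz, \emph{Constructions of $E_n$ operads},
arXiv:math/9808089.

\bibitem[Fr]{Fr} B. Fresse, \emph{Little discs operads, graph complexes and
Grothendieck--Teichm\"uller groups}, arXiv:1811.12536.

\bibitem[H]{H} R. Hepworth, \emph{Groups, cacti and framed little discs},
arXiv:1009.3260.

\bibitem[K]{K} R. M. Kaufmann, \emph{On several varieties of cacti and their
relations}, Algebr. Geom. Topol. 5 (2005), 237--300.

\bibitem[KZ]{KZ} R. M. Kaufmann and Y. Zhang, \emph{Permutahedral structures
of $E_2$ operads}, arXiv:1602.08247.

\bibitem[KoZ]{KoZ} R. Koytcheff and Y. Zhang, \emph{Cubes, cacti, and framed
long knots}, arXiv:2301.08858.

\bibitem[M]{M} J. P. May, \emph{The geometry of iterated loop spaces},
Lecture Notes in Math. 271, Springer, 1972.

\bibitem[MS1]{MS1} J. E. McClure and J. H. Smith, \emph{A solution of
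Deligne's conjecture}, arXiv:math/9910126.

\bibitem[MS2]{MS2} J. E. McClure and J. H. Smith, \emph{Cosimplicial objects
and little $n$-cubes. I}, arXiv:math/0211368.

\bibitem[S]{S} P. Salvatore, \emph{The topological cyclic Deligne
conjecture}, arXiv:0806.3904.

\bibitem[SW]{SW} P. Salvatore and N. Wahl, \emph{Framed discs operads and
the equivariant recognition principle}, arXiv:math/0106242.

\bibitem[V]{V} A. A. Voronov, \emph{Notes on universal algebra}, Proc.
Sympos. Pure Math. 73 (2005), 81--103.

\end{thebibliography}

\end{document}
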